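\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Morse Groups in Symmetric Spaces from a Single Thimble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Nilcones in Symmetric Spaces}

Let $V$ be one of the symmetric spaces
$$V^I=\fsl_n,\qquad V^{II}=\fsl_n/\mathfrak{so}_n,\qquad
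V^{III}=\fsl_{2n}/\mathfrak{sp}_{2n},$$
acted on by $K=SL_n$, $SO_n$, $Sp_{2n}$ respectively. Its elements are
matrices with $n$ eigenvalues (each occurring twice in case III), and the
quotient map $f:V\to X$ of Kostant and Rallis [KR] records these eigenvalues.
The nearby cycles of $f$ form a perverse sheaf $P$ on the nilcone
$\cN=f^{-1}(0)$. In case I this is the Springer sheaf.

Grinberg [Gr1, Theorems 1.2 and 1.3] described the Morse groups of $P$ along
every orbit, with two commuting monodromy actions, extending a computation of
Evens and Mirkovi\'c [EM] for $\fsl_n$. His argument builds a special normal
slice in each case and locates the critical points of a covector by torus
symmetry. It proves their non-degeneracy by a curvature estimate resting on
Hironaka's theorem on ${\rm A}_f$ stratifications, imports a quadratic relation
from [Gr2], and treats the generators of a colored braid group one at a time.
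The Hessian computations that fix the signs are omitted there.

We give a shorter proof, uniform in the three cases, which includes the
quadratic relation and all the signs. One lemma about $\fsl_2$-triples gives
both the critical points and their non-degeneracy. Both theorems then come from
following one thimble. When the eigenvalues of the fiber cluster around the
complex conjugates of the eigenvalues of the covector, one critical value lies
to the right of all the others, and its thimble can only change sign.

The signs show that one statement needs a correction. In case II, the formula
of [Gr1, Theorem 1.3(ii)] must be multiplied by an explicit character of order
at most two. Without it the formula is false, already for $n=3$ (Example
\ref{cusp}). We prove the corrected formula, and we prove the other assertions
of the two theorems as they stand.

Several ideas are borrowed. The indexing of the critical points, and the plan
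of generating the Morse group by an extreme thimble, are from [Gr1]. The
reduction to block diagonal matrices goes back to [EM]. Vilonen and Xue
[VX, Appendix B] use Slodowy slices to microlocalize nearby cycles. For the
zero orbit, cyclic vectors, the passage to a Hermitian dual covector, and
reduction to rank one appear in [Gr2], [GVX1], [GVX2]. None of the results of
these papers is used in our proof. We rely on the basic theory of [KR] and on
the standard Morse theory stated in Section 2.

\subsection{Morse Groups of the Nearby Cycles}

It is convenient to drop the condition of trace zero. This multiplies $f$ by
the identity map of $\C$, and changes neither $P$ nor the groups and actions
below. So let $U=\C^n$ in cases I and II, let $U=\C^{2n}$ in case III, and put
$\fg=\operatorname{End}U$. In case I, $V=\fk=\fg$. In cases II and III, $U$
carries a non-degenerate symmetric, respectively symplectic, form, and $V$ and
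$\fk$ are the self-adjoint and the skew-adjoint operators. In case III,
eigenvalues and Jordan blocks are counted with half their multiplicity, and
$\tr$ means half the trace. We set
$$m=2,\ 1,\ 4\quad\mbox{in cases I, II, III.}$$

Now $X$ is the space of unordered $n$-tuples in $\C$. The set $X^{reg}$ of
regular values consists of the tuples of distinct points. The fibers over it
are $K$-orbits, and its fundamental group is the braid group $\Br_n$, with
generators $\sigma_1,\dots,\sigma_{n-1}$. We identify $B\in V$ with the
covector $\xi=\tr(B\,\cdot\,)$. Since
$\tr(B[\kappa,x])=\tr(\kappa[x,B])$, this covector is conormal to the orbit
$Kx$ at $x$ exactly when $[x,B]=0$.

Fix an orbit $\cO\subset\cN$ of codimension $c$, and a point $A\in\cO$. A
conormal at $A$ is {\em generic} if it is not a limit of conormals to other
nilpotent orbits. Write $\Lambda_A^0$ for the set of generic conormals. Take a
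normal slice $N$ to $\cO$ at $A$ and a closed ball $\BB_\epsilon$ about $A$,
and put $F_\lambda=f^{-1}(\lambda)\cap N\cap\BB_\epsilon$. The groups
$$M(\lambda,\xi)=H^c(F_{\tau\lambda},\{\re\xi\ge\delta\};\C),
\qquad 0<\tau\ll\delta\ll\epsilon\ll1,$$
are independent of the choices and form a local system on
$X^{reg}\times\Lambda_A^0$. Its stalk is the {\em Morse group} $M_\xi(P)$. The
two factors give commuting actions on it: the {\em monodromy in the family}
$\mu$ of $\Br_n$, and the {\em microlocal monodromy} $h$ of
$\pi_1(\Lambda_A^0)$.

\subsection{Statement of Results}

Let $\bar n=(n_1\le\dots\le n_k)$ be the Jordan type of $A$. As in [Gr1], let
$\tilde\Lambda_A$ be the set of $B\in V$ that commute with $A$ and have $k$
distinct eigenvalues. By Lemma \ref{conormals}, it is a connected subset of
$\Lambda_A^0$, and the eigenvalues $u_1,\dots,u_k$ of $B$ can be numbered so
that $u_i$ has multiplicity $n_i$. We take a basepoint $\xi$ with
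$u_1<\dots<u_k$ real. Following the eigenvalues along a loop defines
$$\rho:\pi_1(\tilde\Lambda_A)\to\Br_{\bar n},$$
where $\Br_{\bar n}\subset\Br_k$ consists of the braids that preserve the
colors $n_i$. Put
$$\cH_n=\C[\Br_n]\big/\big((\sigma_1-1)(\sigma_1+(-1)^m)\big).$$
This is the group algebra of the symmetric group $\Sigma_n$ in cases I and III,
and its Hecke algebra at $q=-1$ in case II. Let $\cH_{\bar n}$ be the parabolic
subalgebra spanned by the image of $\Br_{n_1}\times\dots\times\Br_{n_k}$, and
let $1$ be its trivial module.

\begin{thm}\label{main1}
There is an isomorphism of $\Br_n$-modules
$M_\xi(P)\cong\cH_n\otimes_{\cH_{\bar n}}1$.
\end{thm}

Let $b\in\Br_{\bar n}$ be traced by points $u_i(s)$. Its {\em cabling}
$\zeta(b)\in\Br_n$ is traced by the points $u_i(s)+j\eta$, $1\le j\le n_i$,
where $\eta>0$ is small. A bar over a braid denotes complex conjugation, which
is the automorphism $\sigma_p\mapsto\sigma_p^{-1}$. Let $\chi(b)$ be the sign
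of the permutation underlying $\zeta(b)$. Thus a half twist of two strands of
color $a$ has $\chi=(-1)^a$. Let $\chi'(b)$ be $-1$ raised to the winding number
of the loop
$$\prod_{i<j}\big(u_i(s)-u_j(s)\big)^{n_i(n_j-1)}\in\C^*.$$
This loop is closed because the exponent is even when $n_i=n_j$. Put
$\chi_V=\chi$ in cases I and III, and $\chi_V=\chi'$ in case II.

\begin{thm}\label{main2}
The isomorphism of Theorem \ref{main1} can be chosen so that, for all
$\upsilon\in\pi_1(\tilde\Lambda_A)$ and $g\in\cH_n$,
$$h(\upsilon)\,(g\otimes1)=\chi_V(b)\;g\,\overline{\zeta(b)}^{\,-1}\otimes1,
\qquad b=\rho(\upsilon).$$
\end{thm}

In cases I and III, this is the natural action by permutations of equal parts,
twisted by $\chi$, as in [Gr1, Theorem 1.3(i)]. In case II, it is
[Gr1, Theorem 1.3(ii)] multiplied by $\chi'$. The character $\chi'$ takes the
value $(-1)^{a(a-1)/2}$ on a half twist of two strands of color $a$, and
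$(-1)^{a(a'-1)}$ on a full twist of strands of colors $a<a'$. Both theorems are
proved in Section 5.

\section{Geometric Preliminaries}

This section states the Morse theory we need and proves the quadratic relation.

\subsection{Thimbles}

We use the following standard facts; see [GM, Part II] and
[AGV, Chapters 1--2]. The constants $\tau,\delta,\epsilon$ can be chosen
uniformly for $(\lambda,\xi)$ in a compact set. The intersection pairing
between the relative homology groups for $\xi$ and for $-\xi$ is perfect.
Together with the path $e^{\pi\sqrt{-1}s}\xi$, $0\le s\le1$, it identifies
$M(\lambda,\xi)$ with $H_c(F_{\tau\lambda},\{\re\xi\ge\delta\};\C)$ as a local
system. We work with homology from now on.

Call a non-degenerate critical point $C$ of $\xi|_{F_{\tau\lambda}}$ {\em free}
if no other critical point has its value on the ray $\xi(C)+\R_{\ge0}$. Over
this ray lies the Lefschetz thimble of $C$. It is a $c$-disc, tangent at $C$ to
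a maximal positive subspace for the real part of the Hessian. Once oriented, it
defines a class in $M(\lambda,\xi)$.
\begin{itemize}
\item[(PL1)] This class is flat along any path of pairs $(\lambda,\xi)$ on
which $C$ stays free, the orientation being carried along continuously.
\item[(PL2)] If all critical points are non-degenerate, and their values have
distinct imaginary parts, then the thimbles form a basis of $M(\lambda,\xi)$.
\end{itemize}

Orientations are governed by the {\em sign} of a loop $(T_s,Q_s)$ of
non-degenerate complex quadratic spaces. This is the determinant $\pm1$ of the
return map of a continuously chosen orthonormal basis. The real span of such a
basis is a maximal positive subspace for $\re Q_s$, so the sign is the
monodromy of the orientation in (PL1). The sign is homotopy invariant and is
multiplicative in orthogonal sums. Replacing $Q_s$ by another loop of
non-degenerate forms $Q'_s$ on $T_s$ multiplies it by $-1$ raised to the winding
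number of $\det Q'_s/\det Q_s$.

\subsection{The Quadratic Relation}

The next lemma is contained in the results of [Gr2]. It has a direct proof by
the classical Picard--Lefschetz argument.

\begin{lemma}\label{quadratic}
The action $\mu$ factors through $\cH_n$.
\end{lemma}

\begin{proof}
Let $W=N\cap\BB_\epsilon\cap\{\re\xi<\delta\}$, so that $M(\lambda,\xi)$ is
$H^c$ with compact supports of $W\cap f^{-1}(\tau\lambda)$. For small $\epsilon$
and $\delta$, the compact manifold with corners $\overline W$ and all its faces
are transverse to the nilpotent orbits. Transversality to $[\fk,x]$ is an open
condition on $x$, so they are transverse to all orbits lying over a
neighborhood of $0\in X$. Consequently, near each point of $\overline W$ over
this neighborhood, the $K$-action splits $V$ as a product in which $f$ depends
only on the first factor and $W$ is cut out in the second.

In this neighborhood, $\sigma_1$ is conjugate to a loop around $t=0$ in a small
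disc
$\Delta=\{(\lambda_1+\sqrt t,\lambda_1-\sqrt t,\lambda_3,\dots,\lambda_n)\}$.
A point $x$ of $Z=f^{-1}(\Delta)$ amounts to a decomposition of $U$ into $n-1$
spectral subspaces, together with the traceless operator $x-\lambda_1$ on the
first of them. The decompositions form a homogeneous space. The operators range
over an open set in a vector space of dimension $m+1$, on which
$t=\frac12\tr(x-\lambda_1)^2$ is a non-degenerate quadratic form. So $Z$ is
smooth, and near its critical locus $t$ is a sum of squares of $m+1$
coordinates. The vanishing cycles $\phi_t\C_Z$ therefore lie in a single
degree, and the monodromy acts on them by $(-1)^{m+1}$, the degree of the
antipodal map of $S^m$. By the local splitting, the same holds for
$\phi_t\C_{W\cap Z}$, where $\C_{W\cap Z}$ is extended by zero.

Since $\overline W$ is compact, the vanishing cycle triangle [KS, \S8.6] gives
an exact sequence, compatible with the monodromy,
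$$H^c_{\rm cpt}(W\cap t^{-1}(0))\to M_\xi(P)\to
\mathbb H^c(\phi_t\C_{W\cap Z}).$$
The monodromy is $1$ on the left and $(-1)^{m+1}$ on the right. Hence
$(\sigma_1-1)(\sigma_1+(-1)^m)$ kills the middle term.
\end{proof}

\section{Some Linear Algebra}

Here we describe the covectors and the normal slice by means of an
$\fsl_2$-triple. By [KR], we can complete $A$ to a triple $(A,H,Y)$ with
$H=[A,Y]\in\fk$ and $Y\in V$. Superscripts denote centralizers, and weights are
eigenvalues of $\ad H$. We have
\begin{equation}\label{sl2}
\fg=\fg^Y\oplus[A,\fg]=\fg^A\oplus[Y,\fg],\qquad [Y,\fg]=(\fg^Y)^\perp .
\end{equation}
In particular $V=V^Y\oplus[\fk,A]$, and we take for $N$ the Slodowy slice
$A+V^Y$.

The irreducible module $S_a$ of dimension $a$ has a basis $v_0,\dots,v_{a-1}$
with $Av_r=v_{r+1}$ and $Yv_r=r(a-r)v_{r-1}$. Both $A$ and $Y$ are self-adjoint
for the symmetric form $\langle v_r,v_{r'}\rangle=\delta_{r+r',a-1}$. By
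Schur's lemma,
\begin{equation}\label{isotypic}
U=\bigoplus_a S_a\otimes E_a ,
\end{equation}
where in cases II and III the sum is orthogonal and each summand carries the
product form, with $E_a$ orthogonal, respectively symplectic. Let $R$ be the
set of elements of $\tilde\Lambda_A$ that commute with the whole triple.

\begin{lemma}\label{conormals}
{\rm (i)} Every $B\in R$ has the form $\sum u_i\pi_i$, where the $\pi_i\in V$
are the projections of a decomposition of $U$ into submodules $U_i$. Here
$U_i\cong S_{n_i}$ in cases I and II, and $U_i\cong S_{n_i}\otimes\C^2$, with
$\C^2$ a symplectic plane, in case III. All distinct values $u_i$ occur.

{\rm (ii)} The set $\tilde\Lambda_A$ is Zariski open in $V^A$, hence connected.
It retracts onto $R$ by a deformation that preserves eigenvalues.

{\rm (iii)} We have $\tilde\Lambda_A\subset\Lambda_A^0$.
\end{lemma}

\begin{proof}
An element of $V$ commuting with the triple is a family of operators on the
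$E_a$, self-adjoint in cases II and III. In those cases the generalized
eigenspaces are mutually orthogonal, hence non-degenerate. So there are at most
$k$ eigenvalues, and if there are $k$, each generalized eigenspace in
$\bigoplus E_a$ is a line, or a symplectic plane in case III. A self-adjoint
operator on a symplectic plane is a scalar. This gives (i).

All weights of $V^A$ are non-negative, and the weight zero part $B_0$ of
$B\in V^A$ commutes with the triple. The characteristic polynomial of
$B_0+s(B-B_0)$ is independent of $s$, because $B-B_0$ raises weights in $U$.
This gives (ii).

For (iii), let $(A',B')$ be a commuting pair near $(A,B)$, with $A'$ nilpotent.
Group the eigenvalues of $B'$ according to the nearest $u_i$. The resulting $k$
spectral subspaces are $A'$-stable, so the Jordan type of $A'$ refines
$\bar n$. Since $\operatorname{rank}A'\ge\operatorname{rank}A$, the two types
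are equal. By (\ref{isotypic}), the finitely many orbits of this type have the
same dimension, so only $\cO$ comes near $A$. Thus $A'\in\cO$.
\end{proof}

Fix $B\in R$. The decomposition $U=\bigoplus U_i$ splits $V^Y=D\oplus T$ into
its block diagonal and off-diagonal parts. Let $T_{ij}^d$, for $i<j$, be the
part of $T$ of weight $-d$ in the blocks $(i,j)$ and $(j,i)$.

\begin{lemma}\label{blocks}
{\rm (i)} The $n$ elements $\pi_iY^r$, $0\le r<n_i$, form a basis of $D$. The
spectra of the blocks identify $A+D$ with $\prod_i(\C^{n_i}/\Sigma_{n_i})$.

{\rm (ii)} We have $\dim T^d_{ij}=m$ for
$d=n_j-n_i,\ n_j-n_i+2,\ \dots,\ n_j+n_i-2$, and $T^d_{ij}=0$ otherwise.
\end{lemma}

\begin{proof}
The centralizer of $Y$ on $S_a$ is $\C[Y]$. This gives the basis, using again
in case III that self-adjoint operators on a symplectic plane are scalars. For
$x=A+\sum c_rY^r$ on $S_a$, a count of weights gives
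$$\tr x^{r+1}=(r+1)\tr(A^rY^r)\,c_r+(\mbox{a polynomial in }c_0,\dots,c_{r-1}).$$
As $\tr(A^rY^r)>0$ for $r<a$, the $c_r$ and the first $a$ power sums determine
each other polynomially. (This is Kostant's section.) Part (ii) is the
Clebsch--Gordan rule. In case I the two blocks are independent, and in the
other cases each is the adjoint of the other.
\end{proof}

\begin{lemma}\label{key}
Let $x\in V$ be close to $A$. If $w\in V$ is orthogonal to $V^Y$ and $[x,w]$
commutes with $Y$, then $w=0$.
\end{lemma}

\begin{proof}
In cases II and III, $\fg^Y=\fk^Y\oplus V^Y$ and $\fk\perp V$. So in all cases
$w\in(\fg^Y)^\perp=[Y,\fg]$. The map $\ad x:[Y,\fg]\to\fg/\fg^Y$ is injective
for $x=A$ by (\ref{sl2}), and therefore for $x$ near $A$.
\end{proof}

\section{Identifying the Critical Points}

In this section $B=\sum u_i\pi_i\in R$, $\xi=\tr(B\,\cdot\,)$, and
$\lambda=\{\lambda_1,\dots,\lambda_n\}\in X^{reg}$. An {\em assignment} is a
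map $\beta:\{1,\dots,n\}\to\{1,\dots,k\}$ taking each value $i$ exactly $n_i$
times. By Lemma \ref{blocks}, there is a unique $C_\beta\in A+D$ whose $i$-th
block has spectrum $\{\tau\lambda_p:\beta(p)=i\}$. It tends to $A$ as
$\tau\to0$, and
\begin{equation}\label{value}
\xi(C_\beta)=\tau\sum_p\lambda_p\,u_{\beta(p)} .
\end{equation}

\begin{lemma}\label{critical}
The critical points of $\xi|_{F_{\tau\lambda}}$ are the $C_\beta$.
\end{lemma}

\begin{proof}
The tangent space to $F_{\tau\lambda}$ at $x$ is $[\fk,x]\cap V^Y$. So $x$ is
critical exactly when $B=y+w$ with $y,w\in V$, $[x,y]=0$ and $w\perp V^Y$. In
that case $[x,w]=[x,B]=[x-A,B]$ commutes with $Y$, and $w=0$ by Lemma
\ref{key}. Thus $x$ is critical exactly when $[x,B]=0$, that is, when
$x\in A+D$.
\end{proof}

Suppose that $x\in A+D$ is close to $A$ and that different blocks of $x$ have
no common eigenvalue. Repeated eigenvalues within a block are allowed. On
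off-diagonal matrices, $\ad B$ and $\ad x$ are commuting invertible operators,
skew for the trace form. So $L=\ad B\circ(\ad x)^{-1}$ is invertible and
symmetric, and it preserves the off-diagonal part of $V$. Define
$$Q_{x,B}(z)=-\tr(z\,Lz),\qquad z\in T.$$

\begin{lemma}\label{hessian}
The form $Q_{x,B}$ is non-degenerate. For $x=C_\beta$, it is the Hessian of
$\xi|_{F_{\tau\lambda}}$ at $x$.
\end{lemma}

\begin{proof}
If $z$ is in the kernel of $Q_{x,B}$, then $w=Lz$ is orthogonal to $T$. It is
orthogonal to $D$ because it is off-diagonal, and $[x,w]=[B,z]$ commutes with
$Y$. By Lemma \ref{key}, $w=0$, so $z=0$.

Let $x=C_\beta$. Every $z\in T$ equals $[\kappa,x]$ with
$\kappa=-(\ad x)^{-1}z\in\fk$. As $\dim T=\dim N-n=c$, the space $T$ is the
tangent space of $F_{\tau\lambda}$. The point $x$ is critical for $\xi$ on the
whole orbit $Kx$, so we may compute the Hessian along the curve
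$e^{s\kappa}xe^{-s\kappa}$. We get
$\tr(B[\kappa,z])=\tr([B,\kappa]z)=-\tr(z\,Lz)$.
\end{proof}

All the signs in our theorems come from the next computation. Write
$\bar B=\sum\bar u_i\pi_i$.

\begin{lemma}\label{sign}
Let $B$ run through a loop in $R$ with braid $b\in\Br_{\bar n}$. Then the loop
of quadratic spaces $(T,Q_{A+\tau\bar B,B})$ has sign $\chi_V(b)$.
\end{lemma}

\begin{proof}
Write $Q=Q_{A+\tau\bar B,B}$. We compare it with a form that does not depend on
$B$, namely
$$Q_0(z)=\tr(J\,z\,e^Aze^{-A}),\qquad z\in V^Y,$$
where $J=e^{\pi\sqrt{-1}H}$ acts on $U_j$ by $(-1)^{n_j-1}$.

If $z,z'\in\fg^Y$ have weights $-d,-d'$, then $\tr(z'(\ad A)^rz)$ vanishes
unless $2r=d+d'$, $r\le d$ and $r\le d'$, that is, unless $r=d=d'$. For
$z\in V^Y$, let $z^d_{ij}$ be the part of $\pi_iz\pi_j$ of weight $-d$, and put
$$q^d_{ij}(z)=\tr\big(z^d_{ji}\,(\ad A)^dz^d_{ij}\big).$$
Then $q^d_{ji}=(-1)^dq^d_{ij}$, and only $d\equiv n_i+n_j \pmod 2$ occurs. Put
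$u_{ij}=u_i-u_j$. On $\pi_i\fg\pi_j$ we have
$L=u_{ij}(\tau\bar u_{ij}+\ad A)^{-1}$. Expanding $L$ and $e^{\ad A}$ in powers
of $\ad A$ gives
$$Q=2\sum_{i<j}\sum_d\frac{u_{ij}}{(-\tau\bar u_{ij})^{d+1}}\;q^d_{ij},
\qquad
Q_0|_T=2\sum_{i<j}\sum_d\frac{(-1)^{n_j-1}}{d!}\;q^d_{ij}.$$
So $Q_0|_T$ is non-degenerate, since $Q$ is. By Lemma \ref{blocks}(ii), the
values of $d+2$ for a pair $i<j$ add up to $n_i(n_j+1)$. Hence
$\det Q/\det(Q_0|_T)$ has winding number $m\ell$, where $\ell$ is the winding
number of the closed loop $\prod_{i<j}u_{ij}^{n_i(n_j+1)}$.

The same expansion shows that $D$ is $Q_0$-orthogonal to $T$, and that the basis
$\pi_iY^r$ of $D$ is orthogonal. On a lowest weight vector of weight $-d$, the
operator $(\ad A)^d/d!$ agrees up to sign with the Weyl element of $SL_2$,
which conjugates $Y$ to $-A$. So $Q_0(\pi_iY^r)=\pm\tr(\pi_iY^rA^r)$, a non-zero
number depending only on $n_i$ and $r$. The loop permutes these $n$ basis
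vectors as $\zeta(b)$ permutes its strands, so $(D,Q_0)$ has sign $\chi(b)$.
The space $(V^Y,Q_0)$ is constant, so $(T,Q_0)$ has sign $\chi(b)$ too.

Therefore $(T,Q)$ has sign $\chi(b)(-1)^{m\ell}$. For even $m$ this is
$\chi(b)$. For $m=1$, observe that
$$\prod_{i<j}u_{ij}^{n_i(n_j+1)}\cdot\prod_{i<j}u_{ij}^{n_i(n_j-1)}
=\Big(\prod_{i<j}u_{ij}^{n_in_j}\Big)^2,$$
and that the product in parentheses is multiplied by $\chi(b)$ on going around
the loop. Thus $(-1)^\ell\chi'(b)=\chi(b)$, as required.
\end{proof}

\section{Picard--Lefschetz Theory}

For $B\in R$, let $\Omega_i\subset\C$ be the set of points strictly closer to
$\bar u_i$ than to any other $\bar u_j$. These cells are open, convex and
disjoint. Say that $\lambda\in X^{reg}$ is {\em clustered about $B$} if each
$\Omega_i$ contains exactly $n_i$ of its points. The cells then define an
assignment $\beta_0$. For any assignment $\beta$,
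$$2\re\sum_p\lambda_pu_{\beta(p)}
=\sum_p|\lambda_p|^2+\sum_in_i|u_i|^2-\sum_p|\lambda_p-\bar u_{\beta(p)}|^2 ,$$
and the last sum is least for $\beta=\beta_0$ alone. By (\ref{value}), the
value of $\re\xi$ at $C_{\beta_0}$ is strictly greater than at any other
critical point. In particular $C_{\beta_0}$ is free. We call its thimble the
{\em leading thimble}.

\begin{prop}\label{leading}
Parallel transport along a path of clustered pairs $(\lambda,B)$ takes the
leading thimble to the leading thimble, up to sign. Along a loop the sign is
$\chi_V(b)$, where $b$ is the braid traced by the eigenvalues of $B$.
\end{prop}

\begin{proof}
The first assertion is (PL1). The sign along a loop is that of the loop of
Hessians $(T,Q_{x,B})$, $x=C_{\beta_0}$. Slide each $\lambda_p\in\Omega_i$ along
a segment to $\bar u_i$. By Lemma \ref{blocks}(i), this moves $x$ continuously
within $A+D$ to $A+\tau\bar B$. Different blocks never share an eigenvalue,
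because the cells are convex and disjoint. By Lemma \ref{hessian}, we obtain a
homotopy through non-degenerate forms to the loop of Lemma \ref{sign}.
\end{proof}

By Lemma \ref{conormals}, we may take the basepoint $B$ in $R$, with
$u_1<\dots<u_k$ real. Its cells are vertical strips or half-planes, ordered from
left to right (or all of $\C$, if $k=1$). Choose a real configuration
$\lambda^0$ clustered about $B$ as the basepoint of $X^{reg}$, and let
$e\in M_\xi(P)=M(\lambda^0,\xi)$ be the oriented leading thimble.

\begin{proof}[Proof of Theorem \ref{main1}]
Keep $B$ fixed. The configurations clustered about $B$ form a product of
configuration spaces of the cells. This product is connected, and its
fundamental group is $\Br_{n_1}\times\dots\times\Br_{n_k}$. By Proposition
\ref{leading}, this group fixes $e$. By Lemma \ref{quadratic}, we get a module
map
\begin{equation}\label{iso}
\cH_n\otimes_{\cH_{\bar n}}1\to M_\xi(P),\qquad g\otimes1\mapsto\mu(g)e .
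\end{equation}

Choose distinct real numbers $\gamma_1,\dots,\gamma_n$ such that the sums
$\sum_p\gamma_pu_{\beta(p)}$ are different for different $\beta$. This excludes
only finitely many hyperplanes. For $\alpha\in\R^n$, put
$$\lambda(\alpha)=\{\alpha_p+\sqrt{-1}\,\gamma_p\}\in X^{reg}.$$
The imaginary parts of the critical values (\ref{value}) are distinct and do
not depend on $\alpha$. By (PL1) and (PL2), the thimbles $e_\beta$ of the
$C_\beta$ form a flat basis of $M(\lambda(\alpha),\xi)$ over all of $\R^n$.

Given $\beta$, take $\alpha_p=u_{\beta(p)}$. Then $\lambda(\alpha)$ is clustered
about $B$, and $e_\beta$ is its leading thimble. By Proposition \ref{leading},
$e_\beta$ is, up to sign, the transport of $e$ along a path. So every member of
the basis at $\lambda(0)$ is, up to sign, the transport of $e$ along some path
from $\lambda^0$ to $\lambda(0)$. Carrying this basis back to $\lambda^0$ along
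one fixed path, we obtain a basis of $M_\xi(P)$ contained in
$\pm\mu(\Br_n)e$.

Thus (\ref{iso}) is surjective, and its target has dimension
$n!/(n_1!\cdots n_k!)$. Its source has the same dimension, since $\cH_n$ is free
of this rank over $\cH_{\bar n}$ [GP]. So it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{conormals}(ii), we can represent $\upsilon$ by a loop $B_s$ in
$R$, with eigenvalues $u_i(s)$. For small $\eta>0$, the configuration
$$\lambda_s=\{\,\overline{u_i(s)}+j\eta\;:\;1\le i\le k,\ 1\le j\le n_i\,\}$$
is clustered about $B_s$ for all $s$, and it traces the braid
$\overline{\zeta(b)}$. (Its starting point is joined to $\lambda^0$ through
real clustered configurations.) Proposition \ref{leading}, applied to the loop
$(\lambda_s,B_s)$, gives
$$\mu\big(\overline{\zeta(b)}\big)\,h(\upsilon)\,e=\chi_V(b)\,e .$$
Since $h$ commutes with $\mu$, we conclude that
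$h(\upsilon)\mu(g)e=\chi_V(b)\,\mu\big(g\,\overline{\zeta(b)}^{\,-1}\big)e$.
\end{proof}

We end with a check, independent of Lemma \ref{sign}, that $\chi'$ cannot be
omitted.

\begin{ex}\label{cusp}
Take case II with $\bar n=(1,2)$. The traceless elements of $N$ are
$$\begin{pmatrix}x&0&y\\ y&-x/2&z\\ 0&1&-x/2\end{pmatrix},$$
with characteristic polynomial $(t-x)\big((t+x/2)^2-z\big)-y^2$. So for
$\sum\lambda_p=0$, the fiber $F=F_\lambda$ is the Milnor fiber
$y^2=-\prod_p(x-\lambda_p)$ of a cusp, and $\xi$ is a non-zero multiple of $x$.
The region $\{\re\xi\ge\delta\}$ consists of two contractible pieces, so
$H_1(F)\cong\C^2$ embeds in $M_\xi(P)$. The microlocal monodromy is trivial on
$H_1(F)$, because $F$ does not depend on $\xi$. The central braid
$(\sigma_1\sigma_2)^3$, given by a full rotation of $\lambda$, acts through
$(x,y)\mapsto(x,-y)$, and so acts on $H_1(F)$ by $-1$.

Let $\upsilon$ be the loop $e^{2\pi\sqrt{-1}s}B$, and let $b=\rho(\upsilon)$.
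Then
$$\overline{\zeta(b)}^{\,-1}=\sigma_1\sigma_2^2\sigma_1
=(\sigma_1\sigma_2)^3\sigma_2^{-2},$$
and $\sigma_2$ fixes $1\otimes1$. Without $\chi'$, the formula would give
$h(\upsilon)=\mu((\sigma_1\sigma_2)^3)$, which fails on $H_1(F)$. Theorem
\ref{main2} gives $h(\upsilon)=-\mu((\sigma_1\sigma_2)^3)$.
\end{ex}

\end{document}
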